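\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathsf G_2'}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathcal F}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\Ann}{\mathsf{Ann}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\quadric}{\hat{\mathbb S}^{2,4}}

\title{Flat Strips and the Boundary Polygons of\\ Polynomial Almost-Complex Curves in $\quadric$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
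Evans showed that the almost-complex curve $\nu_q:\C\to\quadric$ of a polynomial sextic differential $q$ of degree $n$ is bounded at infinity by an annihilator polygon with $n+6$ vertices. We determine the shape of this polygon. Up to $\G$, it is specified by the cross-ratios of its pairs of edges. We prove that the logarithm of each cross-ratio is twice the width of a flat strip of $q$, with error at most $C\log n$. We also show that the pairings of the vertices, and the vector-valued distance along the associated minimal surface, are computed by two hexagonal Finsler metrics with error at most $Cn$. The constant $C$ is absolute, and both orders of growth are optimal. As an application, the boundary map extends to a homeomorphism from a closed ball onto the logarithmic compactification of a component of the space of generic polygons. Over the open ball, this gives a conjecture of Evans.
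\end{abstract}

\tableofcontents

\section{Introduction}

We begin with a short description of the problem. Let $V=\mathsf{Im}\,\mathbb O'$ be the space of imaginary split octonions, with its dot product of signature $(3,4)$ and its cross product. Let $\G$ be its automorphism group and $\quadric=\{v\cdot v=1\}$ its pseudosphere. To a polynomial sextic differential $q$, Evans \cite{Eva22} attaches a complete almost-complex curve $\nu_q:\C\to\quadric$, and he proves that its boundary at infinity is a polygon with $\deg q+6$ vertices.

This theorem gives the number of vertices and the relations between nearby vertices. It does not say which polygon occurs, and to find out one must solve a nonlinear elliptic system and then integrate a flat connection. We show that the polygon can be read from the flat metric $|q|^{1/3}$, up to an error bounded in terms of the degree alone, and we find the exact order of this error.

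\subsection{Background}

For a null vector $u\neq0$, put $\Ann(u)=\{v\in V: u\times v=0\}$. A (marked) \emph{annihilator polygon} is a sequence of null lines $(p_j)_{j\in\Z/N}$ with $\Ann(p_j)=p_{j-1}\oplus p_j\oplus p_{j+1}$. Two vertices at cyclic distance at most two are then orthogonal. The polygon is \emph{generic} if no other two vertices are orthogonal.

Let $\TS_n\cong\C^{n-1}$ be the space of monic polynomial sextic differentials of degree $n\geq1$ whose roots sum to zero, and put $N=n+6$. By \cite[Theorem B]{Eva22}, the boundary of $\nu_q$ is an annihilator polygon with $N$ vertices. We label it so that $p_j$ is the limit of $[\nu_q]$ in the direction $\arg z=2\pi j/N$, and we write $\alpha(q)$ for its $\G$-orbit. Evans conjectures that $\alpha(q)$ is always generic and that $\alpha$ is a homeomorphism onto its image \cite[Section 9]{Eva22}. We normalize $q$ so that the nonzero eigenvalues of the Higgs field are the sixth roots of $q$.

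\subsection{Main Results}

Throughout, $C$ and $\kappa$ denote positive constants that depend on neither $q$ nor $n$. They may change from line to line.

Let $v_j$ span $p_j$. For $4\leq k-j\leq N-4$, the edges $p_jp_{j+1}$ and $p_kp_{k+1}$ of a generic polygon have the cross-ratio
\[
\chi_{jk}=\frac{(v_j\cdot v_k)(v_{j+1}\cdot v_{k+1})}{(v_j\cdot v_{k+1})(v_{j+1}\cdot v_k)} .
\]
These numbers determine the polygon up to $\G$ (Lemma \ref{determine}).

On the flat side, call a \emph{leaf} a complete straight line of $|q|^{1/3}$ that avoids the zeros and along which $q$ is negative. The leaves that join the directions $\arg z=(2j+1)\pi/N$ and $\arg z=(2k+1)\pi/N$ fill a Euclidean strip, which may be empty. Let $\mu_{jk}\geq0$ be twice its width.

\medskip\noindent
\textbf{Theorem A}: Let $n\geq2$ and $q\in\TS_n$. The polygon $\alpha(q)$ is generic, and for $4\leq k-j\leq N-4$ we have $\chi_{jk}>1$ and
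\[
|\log\chi_{jk}-\mu_{jk}|\leq C\log n .
\]
The order $\log n$ is optimal: for each $n$ there are $q,j,k$ with $\mu_{jk}-\log\chi_{jk}\geq\log n-C$.
\medskip

No assumption is made on the size of $q$, or on the multiplicity or separation of its zeros.

The next theorem describes the whole curve. In a coordinate with $q=dw^6$, put $\omega=e^{\sqrt{-1}\pi/3}$ and $\ell_k(w)=2\,\mathrm{Re}(\omega^{-k}w)$. The norms
\[
F_1=\max_k d\ell_k,\qquad F_2=\max_k\,(d\ell_k+d\ell_{k+1})
\]
have regular hexagons as unit balls, and they define distances $d_1,d_2$ on $\C$. Let $\F:\C\to\G$ be the Frenet frame of $\nu=\nu_q$, and let $\|\cdot\|_i$ be the operator norm on $V_i$, where $V_1=V$ and $V_2=\Lambda^2V$. The two numbers $\log\|\F(x)^{-1}\F(y)\|_i$ record the vector-valued distance between the corresponding points of the minimal surface in the symmetric space of $\G$.

In Section \ref{transport} we normalize the vectors $v_j$. We put $v^1_j=v_j$, $v_j^2=v_j\wedge v_{j+1}$ and $T^i_{jk}=v^i_j\cdot v^i_k$. The flat counterpart of $\log T^i_{jk}$ is a renormalized $d_i$-distance $D^i_{jk}$ between two directions at infinity (Lemma \ref{renorm}).

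\medskip\noindent
\textbf{Theorem B}: Let $n\geq1$ and $q\in\TS_n$. For $x,y\in\C$, $i\in\{1,2\}$ and $3\leq k-j\leq N-3$, the numbers $T^i_{jk}$ and $\nu(x)\cdot\nu(y)$ are positive, and each of
\[
\log T^i_{jk}-D^i_{jk},\qquad \log\|\F(x)^{-1}\F(y)\|_i-d_i(x,y),\qquad \log\big(\nu(x)\cdot\nu(y)\big)-d_1(x,y)
\]
has absolute value at most $Cn$. The order $n$ is optimal: for each even $n$, the first two quantities with $i=1$ can exceed $\kappa n$.
\medskip

Finally we turn to moduli. In Section \ref{moduli} we define \emph{positive} polygons by the positivity of certain projective invariants, and we select $2n-2$ of these invariants. Their logarithms define a map $\Lambda:\TS_n\to\R^{2n-2}$. Replacing each $\log T^i_{jk}$ by $D^i_{jk}$ gives a map $H:\TS_n\to\R^{2n-2}$ that involves only flat geometry. Rescaling the flat metric defines an action of $\R_{>0}$ on $\TS_n$. Adding one point at infinity to each nontrivial orbit gives a closed ball $\overline{\TS}_n$.

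\medskip\noindent
\textbf{Theorem C}: Let $n\geq 2$.
\begin{enumerate}
\item The widths $\mu_{jk}$ determine $q$, and $H$ is a homeomorphism.
\item $\Lambda$ is a homeomorphism, and $\|\Lambda-H\|_\infty\leq Cn$. The map $\alpha$ is a homeomorphism onto the space of positive polygons, which is a connected component of the moduli space of generic polygons.
\item The map $q\mapsto(\log\chi_{jk})$ extends to a homeomorphism from $\overline{\TS}_n$ onto the closure of its image in the radial compactification of Euclidean space. The endpoint of the orbit of $q$ is sent to the ray through $(\mu_{jk}(q))$.
\end{enumerate}

\subsection{Related Work}

Polynomial differentials were related to polygons for other groups in \cite{HTTW95,DW15,TW20}. The curves studied here go back to Baraglia \cite{Bar10}; see also Collier and Toulisse \cite{CT23}. From \cite{Eva22} we use the existence and uniqueness of $\nu_q$, its pointwise bounds, and the annihilator property.

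The comparison of holonomy with flat geometry begins in rank one with Wolf \cite{Wol89} and Minsky \cite{Min92}. The closest predecessors of Theorem B concern closed surfaces. Loftin, Tamburelli and Wolf \cite{LTW22} found the leading growth of the holonomy along rays of cubic differentials. Reid \cite{Rei26} expressed the answer as a Finsler length and extended it to sequences asymptotic to rays, and Ma \cite{Ma26} treats rays of quartic differentials. We take the Finsler formulation from Reid. These metrics and their geodesic currents are studied in \cite{Rei25,PS26}, and Lemma \ref{crofton} is the planar form of a fact from that theory. The results just cited are limit theorems. Theorems A and B are instead additive estimates for every polynomial, with the optimal dependence on the degree.

Part (1) of Theorem C is an analogue of the Hubbard--Masur theorem \cite{HM79,GW16}. It is also related to length spectrum rigidity for flat metrics \cite{BL18} and to Reid's reconstruction of a cubic differential from its current \cite{Rei25}. Part (3) is modeled on the compactifications of Thurston and of Fock and Goncharov \cite{FG06}.

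Three further ideas are borrowed. The use of gradient bounds for components of a flat section comes from Filip \cite{Fil21} and Zhang \cite{Zha24}; see \cite{BDL26} for a different approach to such Anosov-type estimates. The recursion \eqref{Y} is a $Y$-system, of the kind attached to polygons in \cite{AMSV10}. Lemma \ref{liouville} is a version of Labourie's infinitesimal rigidity of cyclic surfaces \cite{Lab17}; see also \cite{CT23,LZ26}.

\subsection{Outline}

Section \ref{background} fixes notation. Section \ref{error} shows that the curve is close to the flat model outside a region of total size $O(n)$, and Section \ref{transport} constructs the normalized vertices. The main step is in Section \ref{positivity}. There we exhibit a quadratic form in the Frenet coordinates of a null vector that has no critical points where it is positive. It follows that the norm of each vertex and each edge decreases at a definite rate in some direction, at every point of the curve. In Section \ref{finsler} we follow these directions and prove Theorem B. Theorem A is proved in Section \ref{strips}, and Theorem C in Section \ref{moduli}.

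\section{Background Material}\label{background}

In this section, we collect what we need about $\G$, the curve $\nu_q$, and the flat metric of $q$.

\subsection{Annihilators}

The group $\G$ is the stabilizer of the 3-form $\Omega(u,v,v')=(u\times v)\cdot v'$. We use the following facts \cite{BH14}, \cite[Section 8.1]{Eva22}. The group $\G$ is transitive on nonzero null vectors, and on pairs of non-orthogonal null lines. For a null vector $u\neq0$, the space $\Ann(u)$ is a totally null 3-plane. If $u,v,v'$ is a basis of it, then $v\times v'$ is a nonzero multiple of $u$.

\subsection{The Frenet Frame}

Write $\del=\del/\del z$. We use the $\g_2$ Toda equations in the form
\begin{equation}\label{toda}
\del\dbar\log a^2=a^2-b^2,\qquad \del\dbar\log b^2=2b^2-\tfrac32a^2-\tfrac12|c|^2,\qquad c=\frac{q}{a^3b^2},
\end{equation}
with $a,b>0$. A solution is \emph{complete} if $a^2|dz|^2$, $b^2|dz|^2$ and $|c|^2|dz|^2$ are complete at infinity. In the notation of \cite{Eva22}, we have $a^2=6s$ and $b^2=5r/s$, and our $q$ is $-60\sqrt3$ times the one used there. On monic polynomials, this factor is absorbed by a linear change of $z$.

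\begin{theorem}[{\cite[Theorem A, Lemma 4.5, Section 3]{Eva22}}]\label{evans}
For each polynomial $q\neq0$, the system \eqref{toda} has a unique complete solution, and
\begin{equation}\label{bounds}
|c|\leq b\leq a\leq\sqrt{6/5}\;b .
\end{equation}
One can identify $V$ with $\R\oplus\C^3$, with quadratic form $f_0^2-2|f_1|^2+2|f_2|^2-2|f_3|^2$, so that the following holds. There is a frame $\F:\C\to\G$ with $\nu_q=\F\,(1,0,0,0)$ such that, for each $v\in V$, the function $f=\F^{-1}v$ satisfies
\begin{equation}\label{frenet}
\begin{aligned}
\del f_0&=af_1,\\
\del f_1&=\eta_1f_1+bf_2, & \dbar f_1&=-\bar\eta_1f_1+af_0,\\
\del f_2&=\eta_2f_2+(af_3+c\bar f_3)/\sqrt2,\quad & \dbar f_2&=-\bar\eta_2f_2+bf_1,\\
\del f_3&=\eta_3f_3+c\bar f_2/\sqrt2, & \dbar f_3&=-\bar\eta_3f_3+af_2/\sqrt2,
\end{aligned}
\end{equation}
where $\eta_1=\del\log a$, $\eta_2=\del\log(ab)$ and $\eta_3=\del\log(a^2b)$.
\end{theorem}

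The system \eqref{frenet} is the flat connection of \cite{Eva22}, written in a unitary frame. It keeps its form in any holomorphic coordinate. A change of coordinate multiplies $f_k$ by $e^{\sqrt{-1}k\psi}$ for a real function $\psi$, and this rotation lies in $\G$.

Put $|v|_y^2=f_0^2+2\sum_{k\geq1}|f_k|^2$, evaluated at $y$, and extend this norm to $V_2$. We use the metrics
\[
g=a^2|dz|^2,\qquad g_0=|q|^{1/3}|dz|^2\leq g .
\]
Gradients are taken for $g$, so that $|\nabla h|=2|\del h|/a$ for real $h$. The terms with $\eta_k$ do not affect norms. Hence
\begin{equation}\label{lip}
\big|\nabla\log|v|\big|\leq C\qquad(0\neq v\in V_i).
\end{equation}

The metric $g$ is complete, with curvature $-2(1-b^2/a^2)\in[-\frac13,0]$. So each point is the center of a holomorphic coordinate disk $|\zeta|<1$ on which $\kappa\leq a\leq C$. By \eqref{toda}, \eqref{bounds} and interior estimates, each derivative of $a,b,c$ has an absolute bound on $|\zeta|\leq\frac12$. We refer to this as \emph{bounded geometry}.

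\subsection{The Model Surface}

A \emph{natural coordinate} is one in which $q=dw^6$. When $q=dw^6$ on the whole plane, $a=b=c=1$. The solutions of \eqref{frenet} are then spanned by $E_*$ and the $e^{-\ell_k}E_k$, $k\in\Z/6$, where
\[
E_k=\tfrac1{\sqrt6}\big(1,\,-\omega^{-k},\,\omega^{-2k},\,-(-1)^k/\sqrt2\big),\qquad E_*=\big(0,0,0,\sqrt{-1}/\sqrt2\big).
\]
These vectors are orthonormal for $|\cdot|$. Their only nonzero dot products are $E_k\cdot E_{k+3}=1$ and $E_*\cdot E_*=-1$. Also $(1,0,0,0)=\sum E_k/\sqrt6$, and
\[
\ell_{k+3}=-\ell_k,\qquad \ell_{k-1}+\ell_{k+1}=\ell_k .
\]
The matrices $\diag(e^{\ell_k},1)$ lie in $\G$, and $\ell_k+\ell_{k+1}$ is not one of their weights. So $\Ann(E_k)=\spn(E_{k-1},E_k,E_{k+1})$.

We write $\tau_k,\tau_*$ for coordinates in this basis. To treat vertices and edges together, we put
\[
E_k^1=E_k,\quad \lambda^1_k=\ell_k,\quad \theta^1_k=\tfrac{k\pi}3,\qquad\quad E^2_k=E_k\wedge E_{k+1},\quad\lambda^2_k=\ell_k+\ell_{k+1},\quad\theta^2_k=\tfrac{k\pi}3+\tfrac\pi6 .
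\]
Then $F_i=\max_kd\lambda^i_k$ is the largest weight of $V_i$. It equals $d\lambda^i_k$ on directions within $\pi/6$ of $\theta^i_k$.

\subsection{Flat Geometry}

Let $Z$ be the zero set of $q\in\TS_n$, and let $t$ be the $g_0$-distance to $Z$. The metric $g_0$ is complete and $\mathrm{CAT}(0)$, with cone angle $2\pi+m\pi/3$ at a zero of order $m$.

On the universal cover of a neighborhood of infinity, fix a natural coordinate $w\sim\frac6Nz^{N/6}$ that depends continuously on $q$. Here $\arg w$ is real-valued, and one turn around infinity adds $N\pi/3$ to it. For $\arg w$ bounded and $|w|$ large, we have $t\geq|w|/2$, locally uniformly in $q$. Every geodesic ray of $g_0$ is eventually a straight ray in this coordinate. Let $\gamma^i_j$ be the ray $\arg w=\theta^i_j$.

A \emph{trajectory} is a maximal straight line in $\C\setminus Z$ along which $q$ is negative. Equivalently, some $\ell_k$ is constant along it. We measure families of trajectories by $|d\ell_k|$, which is twice the Euclidean width. All but finitely many trajectories are leaves.

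Each end of a leaf has direction $\theta^2_j$ for some $j\in\Z/N$, and we call $j$ an \emph{end} of the leaf. By Gauss--Bonnet, a leaf with ends $j<k<j+N$ has $k-j-3$ zeros on the side facing $\gamma^1_{j+1},\dots,\gamma^1_k$. Two leaves with the same ends bound a flat strip, by the flat strip theorem \cite[II.2.13]{BrH99}. Thus the leaves with ends $j,j+3$ fill a half-plane. For $4\leq k-j\leq N-4$, the leaves with ends $j,k$ fill a strip of finite measure $\mu_{jk}$.

\begin{lemma}[Crofton Formula]\label{crofton}
The leaves separating $x$ from $y$ have measure $2d_1(x,y)$. Geodesics of $g_0$ minimize length for both $F_1$ and $F_2$.
\end{lemma}

\begin{proof}
Since $\ell_0+\ell_2+\ell_4=0$, we have $2F_1=|d\ell_0|+|d\ell_2|+|d\ell_4|$. So twice the $F_1$-length of a path is the integral, over all leaves, of its number of crossings. Any path from $x$ to $y$ crosses every separating leaf. Leaves are convex, so the $g_0$-geodesic crosses almost every separating leaf once and almost every other leaf not at all. Finally, the norm $F_2$ of $q$ is $\sqrt3$ times the norm $F_1$ of $-q$.
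\end{proof}

\begin{lemma}[Renormalized Distances]\label{renorm}
Let $3\leq k-j\leq N-3$. For $x\in\gamma^i_j$ and $y\in\gamma^i_k$ far enough out, the number
\[
D^i_{jk}=d_i(x,y)-\lambda^i_j(x)-\lambda^i_k(y)
\]
does not depend on $x$ or $y$.
\end{lemma}

\begin{proof}
As above, it suffices to take $i=1$. Far out, $\gamma_j^1$ crosses only the leaves of three half-planes, and it moves away from their boundaries. The tail of $\gamma^1_k$ lies in none of these half-planes. So each leaf that $x$ crosses becomes separating, and $d_1(x,y)$ grows at the same rate as $\ell_j(x)$. The same holds for $y$.
\end{proof}

\section{Estimates of the Error Term}\label{error}

In this section, we bound the difference between \eqref{frenet} and the model system, uniformly in $q$ and $n$. In a natural coordinate and in the basis $(E_k,E_*)$, write \eqref{frenet} as
\begin{equation}\label{system}
df=\big(-\diag(d\ell_k,0)+R\big)f .
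\end{equation}

\begin{lemma}[Exponential Decay]\label{decay}
Where $t\geq1$, we have $|R|\leq Ce^{-t/3}$ and $g\leq(1+Ce^{-t/3})g_0$.
\end{lemma}

\begin{proof}
Let $u=\log(a^2/|c|^2)\geq0$. By \eqref{toda}, away from $Z$ we have
\begin{equation}\label{ueq}
\del\dbar u=a^2-|c|^2 .
\end{equation}
In a natural coordinate $a^3b^2c=1$, so \eqref{bounds} gives $c\leq1\leq a$ and $a^5c\geq1$. Thus $a^2\geq e^{u/6}$, and $\del\dbar u\geq e^{u/6}-1\geq u/6$. The Keller--Osserman estimate gives $u\leq C$ where $t\geq\frac14$.

Now let $t(y)\geq\frac12$, and center $w$ at $y$. On the disk of radius $t(y)-\frac14$, compare $u$ with a multiple of the supersolution $\cosh(\frac12\mathrm{Re}\,w)+\cosh(\frac12\mathrm{Im}\,w)$. This gives $u(y)\leq Ce^{-t(y)/3}$. The functions $\log a$, $\log b$, $\log c$ and their Laplacians are bounded by $Cu$. Interior gradient estimates finish the proof.
\end{proof}

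\begin{lemma}[Summation]\label{sum}
If the points of $Y\subset\C$ are at mutual $g$-distance at least $1$, then $\sum_{y\in Y}e^{-t(y)/6}\leq Cn$.
\end{lemma}

\begin{proof}
Integrate \eqref{ueq} over the plane. The flux at infinity vanishes by the preceding proof, and the logarithmic poles of $u$ give $\int(a^2-|c|^2)=\pi n$. Since $|q|^{1/3}\geq|c|^2$, the area form of $g$ exceeds that of $g_0$ by a measure of mass at most $\pi n$.

Each point is joined to a nearest zero by a straight segment, and the cone angles add up to at most $7\pi n/3$. Polar coordinates then give $\int e^{-t/6}dA_{g_0}\leq Cn$. Hence $\int e^{-t/6}dA_g\leq Cn$.

The $g$-balls of radius $\frac12$ about the points of $Y$ are disjoint. Each has area at least $\pi/4$, and $t$ varies by at most $1$ on it. The lemma follows.
\end{proof}

\begin{lemma}[Convergence]\label{converge}
Let $q_m$ be polynomial differentials, written in holomorphic coordinates whose ranges exhaust $\C$. If $q_m$ converges locally uniformly to a nonconstant polynomial $q$, then the complete solutions converge smoothly on compact sets to that of $q$.
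\end{lemma}

\begin{proof}
On a large circle, $\log a_m$ is bounded by Lemma \ref{decay}. It is subharmonic, so it is bounded above inside the circle. Its Laplacian is then bounded, so it is bounded below as well. By \eqref{bounds} and elliptic regularity, the solutions subconverge smoothly. Any limit is complete by Lemma \ref{decay}, and the complete solution is unique.
\end{proof}

\section{Asymptotic Parallel Transport}\label{transport}

In this section, we construct normalized lifts of the vertices. The argument is the usual one for recessive solutions of a linear system.

\begin{lemma}[Normalized Vertices]\label{vertices}
For each $j\in\Z$ there is $v_j\in V$ such that
\begin{equation}\label{asym}
\F^{-1}v_j=e^{-\ell_j}\big(E_j+o(1)\big)\qquad\text{as }w\to\infty,\quad|\arg w-\theta_j^1|\leq\tfrac{13\pi}{12}.
\end{equation}
The convergence is uniform for $q$ in a compact subset of $\TS_n$.
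\end{lemma}

\begin{proof}
Take $j=0$. Define the slope of a vector as $\varrho=\max_{k\neq0}|\tau_k|/|\tau_0|$, where $k=*$ is included. Call a segment admissible if its direction is $-e^{\sqrt{-1}\psi}$ with $|\psi|\leq\pi/8$. Along such a segment, \eqref{system} gives $\varrho'\leq-\kappa\varrho+C|R|$ as long as $\varrho\leq1$. Far out, the condition $\varrho\leq1$ is therefore preserved.

Let $v$ span a limit of the lines $\R\,\F(s)E_0$ as $s\to+\infty$ along the real axis. It has slope at most $1$ at all large real points. A distant point $w$ of the sector can be reached by two admissible segments that stay at distance at least $\kappa|w|$ from the origin. The first runs from a very distant real point to $w+re^{\pm\sqrt{-1}\pi/8}$, with $r$ large and the sign that of $\arg w$. The second runs from there to $w$. Letting $r\to\infty$ gives $\varrho(w)\leq Ce^{-\kappa|w|}$.

It follows that $d\log(\tau_0e^{\ell_0})=O(e^{-\kappa|w|})$. So $\tau_0e^{\ell_0}$ has a nonzero limit, and we rescale $v$ to make this limit $1$.
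\end{proof}

For $\theta^1_j\leq\arg w\leq\theta^1_{j+1}$, and slightly beyond, \eqref{asym} applies to the six vectors $v_{j-2},\dots,v_{j+3}$. They therefore span a nondegenerate hyperplane, and one of its unit normals $v_*$ satisfies $\F^{-1}v_*\to E_*$. Let $\mathcal L_j$ be the linear map sending $E_k$ to $v_k$ for these six indices, and $E_*$ to $v_*$. In this range,
\begin{equation}\label{frameasym}
\F=\mathcal L_j\,\diag(e^{\ell_k},1)\,\big(I+o(1)\big).
\end{equation}

We record some consequences. In directions less than $\pi/6$ from $\theta^1_j$, we have $[\nu]\to[v_j]$. So $v_j$ spans the vertex $p_j$. Any vector with $|v|=O(e^{-\ell_j})$ along $\gamma^1_j$ is a multiple of $v_j$. In particular $v_j$ is unique, and $v_{j+N}$ is a positive multiple of $v_j$. If we normalize $\F(0)=I$, then $v_j$ depends continuously on $q$, by this uniqueness and Lemmas \ref{converge} and \ref{vertices}.

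Define $\kappa_0\neq0$ by $E_{k-1}\times E_{k+1}=\kappa_0E_k$. Comparing asymptotics gives
\begin{equation}\label{normal}
v_j\cdot v_{j+3}=1,\qquad v_{j-1}\times v_{j+1}=\kappa_0v_j .
\end{equation}
Finally, $\F$ preserves the dot product. So \eqref{frameasym} shows that, for every $v\in V_i$,
\begin{equation}\label{growth}
e^{-\lambda^i_k}\,\F^{-1}v\longrightarrow(v\cdot v^i_k)\,E^i_{k+3}\qquad\text{along any ray of direction }\theta^i_k .
\end{equation}

\begin{lemma}[Maximum Principle]\label{maxp}
If $v\cdot v_k>0$ for all $k$, then $v\cdot\nu>0$ on $\C$.
\end{lemma}

\begin{proof}
The function $f_0=v\cdot\nu$ is positive near infinity by \eqref{frameasym}, and $\del\dbar f_0=a^2f_0$.
\end{proof}

\section{Positivity of Vertices and Edges}\label{positivity}

In this section, we obtain information about the vertices and edges at every point of the curve. The tool is the quadratic form
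\[
W=2|f_1|^2-f_0^2 .
\]
By \eqref{frenet}, $\del W=2bf_2\bar f_1$. For a null vector $v$ we also have $W=2|f_2|^2-2|f_3|^2$. So wherever $W>0$, both $|f_1|^2$ and $|f_2|^2$ are at least $W/2$, and the larger of them is at least $|v|^2/8$. Since $b/a\geq0.9$, every null vector satisfies
\begin{equation}\label{grad}
|\nabla W|=4\,\frac ba\,|f_1||f_2|\geq0.9\sqrt W\,|v|\geq0.9\,W\qquad\text{wherever }W>0.
\end{equation}
On $\spn(E_{k-1},E_k,E_{k+1})$, a direct computation gives
\begin{equation}\label{Wmodel}
6W=\tau_{k-1}^2+\tau_k^2+\tau_{k+1}^2-4\tau_{k-1}\tau_{k+1}.
\end{equation}

The next lemma turns a gradient bound into a global sign.

\begin{lemma}[Connected Sublevel Sets]\label{pass}
Let $h:\C\to\R$ be smooth, with $|\nabla h|\geq\kappa h$ wherever $h>0$. Let $S$ be a closed set on which $h>0$, with $\inf_Sh=0<\inf_{\del S}h$. Then $\{h\leq\varepsilon\}\subset S$ for all small $\varepsilon>0$. In particular, $h>0$ on $\C$.
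\end{lemma}

\begin{proof}
From a point with $h>\varepsilon$, the descending gradient line reaches the level $\varepsilon$ within length $\kappa^{-1}\log(h/\varepsilon)$. As $g$ is complete, this defines a retraction of $\C$ onto $\{h\leq\varepsilon\}$. So that set is connected. For small $\varepsilon$ it meets $S$ and misses $\del S$.
\end{proof}

Let $S^i_j$ be the sector $|\arg w-\theta^i_j|\leq3\pi/4$, $|w|\geq r_q$, where $r_q$ is large depending on $q$. On $S^i_j$ we have $\F^{-1}v^i_j=e^{-\lambda^i_j}(E^i_j+o(1))$. The function $\lambda^i_j$ is bounded above on $\del S^i_j$, but not on $S^i_j$.

Put $\phi_j=v_j\cdot\nu$ and $h^1_j=\phi_j^2$. Let $h^2_j$ be the Gram determinant of $v_j,v_{j+1}$ for $W$.

\begin{proposition}[Positivity]\label{pos}
At every point of $\C$, and for every $j$, the following hold.
\begin{enumerate}
\item $W(v)\geq\kappa|v|^2$ for all $v\in\spn(v_j,v_{j+1})$.
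\item $\kappa|v_j|\leq\phi_j\leq|v_j|$.
\item $\kappa|v^i_j|^2\leq h^i_j\leq|v^i_j|^2$ and $|\nabla\log h^i_j|\geq1$.
\end{enumerate}
Moreover, $\{y:|v^i_j|_y\leq\varepsilon\}\subset S^i_j$ for small $\varepsilon$, and $T^i_{jk}\geq0$ for all $j,k$.
\end{proposition}

\begin{proof}
A nonzero vector $v=sv_j+s'v_{j+1}$ is null. On $S^2_j$, equations \eqref{asym} and \eqref{Wmodel} give
\[
6W=(1+o(1))\big(s^2e^{-2\ell_j}+s'^2e^{-2\ell_{j+1}}\big).
\]
By \eqref{grad} and Lemma \ref{pass}, $W>0$ everywhere. Hence $|\nabla\sqrt W|\geq0.45|v|$ everywhere. Follow the descending gradient line from $y$ for unit time. By \eqref{lip}, $\sqrt W$ drops by at least $\kappa|v|_y$, and it stays positive. This proves (1).

For $v=v_j$ we now have $|\nabla\phi_j|^2=4|f_1|^2=2W+2\phi_j^2$. So Lemma \ref{pass} applies to $\phi_j^2$ and $S^1_j$, and $\phi_j>0$ everywhere. Since $|\nabla\phi_j|\geq\kappa|v_j|$, descending for unit time gives (2). This also proves (3) for $i=1$.

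The bounds on $h^2_j$ follow from (1). For its gradient, choose a basis of $\spn(v_j,v_{j+1})$ that is $W$-orthonormal at the given point and has the orientation of $(v_j,v_{j+1})$. Let $f,f'$ be the coordinates of its two vectors. At that point,
\[
\del\log h^2_j=2b\,(f_2\bar f_1+f_2'\bar f_1').
\]
Put $J_k=\mathrm{Im}(\bar f_kf'_k)$ for $k=1,2$. This is the determinant of the map $v\mapsto f_k$ from our plane to $\C$. Since $2|f_k|^2\geq W$ on the plane, $|J_k|\geq\frac12$. The sign of $J_k$ is therefore the same at all points. It is negative, because it is negative for the pair $(E_j,E_{j+1})$. Hence
\[
|f_2\bar f_1+f_2'\bar f_1'|^2=|f_2f_1+f_2'f_1'|^2+4J_1J_2\geq1,
\]
which completes (3).

The claim on sublevel sets is Lemma \ref{pass} for $h^i_j$. Finally, apply \eqref{growth} to $v^i_j$. The functional $f_0$ is positive on $\F^{-1}v_j$ and on $E_{k+3}$. The functional $J_1$ on $V_2$ is negative on $\F^{-1}v^2_j$ and on $E^2_{k+3}$. So $T^i_{jk}\geq0$.
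\end{proof}

For $y\notin Z$ and $v\in V_i$, let $\|v\|_y$ be the largest absolute value of a coordinate of $\F(y)^{-1}v$. Here we use a natural coordinate, and the basis $(E_k,E_*)$ or its exterior square. A change of natural coordinate permutes this basis up to sign, so the norm is well defined. For $y\in Z$, put $\|v\|_y=|v|_y$. The two norms are uniformly equivalent.

\begin{lemma}[Two Dominant Coordinates]\label{shape}
There is an absolute constant $t_0$ with the following property. If $t(y)\geq t_0$ and $v=v^i_j$, then for some $k$ all coordinates of $v$ at $y$, other than those along $E^i_k$ and $E^i_{k+1}$, have absolute value at most $e^{-2}\|v\|_y$.
\end{lemma}

\begin{proof}
Take any sequence of polynomials, indices and points with $t(y)\to\infty$. Pass to a subsequence along which $\F(y)^{-1}\spn(v_j,v_{j+1})$ converges to a plane $\Pi$, and $\F(y)^{-1}v_j/|v_j|_y$ converges to a vector $e\in\Pi$. It suffices to show that each of $e$ and $\Lambda^2\Pi$ involves only two consecutive $E^i_k$.

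By Lemma \ref{decay} and Proposition \ref{pos}, the model solution through a nonzero vector of $\Pi$ is null and has $W\geq\kappa|f|^2$ on the whole plane. By \eqref{grad}, $\inf W=0$. So $|f|^2=\tau_*^2+\sum\tau_k^2e^{-2\ell_k}$ has infimum zero. This forces $\tau_*=0$, and the $\ell_k$ with $\tau_k\neq0$ must all be positive at some point. Thus the vector lies in one of the six spaces $\Ann(E_k)$. Hence $\Pi$ itself lies in one of them, say $\Ann(E_k)$.

Suppose a vector of $\Pi$ has $\tau_{k-1}\tau_{k+1}\neq0$. By moving in the plane, we can give these two coordinates any prescribed absolute values of order $\varepsilon$. The middle coordinate is then $O(\varepsilon^2)$. Taking equal absolute values in \eqref{Wmodel} shows that $\tau_{k-1}\tau_{k+1}<0$. So the map $(\tau_{k-1},\tau_{k+1}):\Pi\to\R^2$ is not onto, and $E_k\in\Pi$. This proves the claim for $\Lambda^2\Pi$.

The model solution through $e$ also has $f_0\geq0$ everywhere. Taking unequal absolute values, we see that this excludes $\tau_{k-1}\tau_{k+1}<0$. So $\tau_{k-1}\tau_{k+1}=0$ for $e$.
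\end{proof}

\section{Parallel Transport and Finsler Distance}\label{finsler}

In this section, we prove Theorem B. We fix $i$ and mostly omit it from the notation.

\subsection{Comparison with Busemann Functions}

\begin{lemma}[Upper Bound]\label{upper}
Let $0\neq v\in V_i$ and $m(y)=\log\|v\|_y$. Then $|m(x)-m(y)|\leq d(x,y)+Cn$.
\end{lemma}

\begin{proof}
On the $g_0$-geodesic from $x$ to $y$, put $y_0=x$, and let $y_{l+1}$ be the last point at $g$-distance at most $1$ from $y_l$. We stop on reaching $y$. Apart from the final one, these points are at mutual $g$-distance at least $1$. We claim that
\[
|m(y_{l+1})-m(y_l)|\leq d(y_l,y_{l+1})+Ce^{-t(y_l)/6}.
\]
If $t(y_l)<2$, this follows from \eqref{lip}. Otherwise, the geodesic from $y_l$ to $y_{l+1}$ is a straight segment of length at most $1$ in $\{t\geq1\}$, and the claim follows from \eqref{system} and Lemma \ref{decay}. Now sum over $l$, using Lemmas \ref{crofton} and \ref{sum}.
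\end{proof}

Define the Busemann function
\[
\beta_j(y)=\inf_{x\in S_j}\big(d(y,x)-\lambda_j(x)\big).
\]
It is $1$-Lipschitz for $d$. Let $\gamma$ be a straight ray whose direction is less than $\pi/6$ from $\theta_j$. If $x\in S_j$ and $s$ is large, the segment from $x$ to $\gamma(s)$ stays in the domain of $w$, and its $F_i$-length is $\lambda_j(\gamma(s))-\lambda_j(x)$. It follows that
\begin{equation}\label{buse}
\beta_j(y)=\lim_{s\to\infty}\big(d(y,\gamma(s))-\lambda_j(\gamma(s))\big),\qquad\beta_j=-\lambda_j\ \text{ on }S_j .
\end{equation}

\begin{proposition}[Norms of Vertices and Edges]\label{busemann}
For all $y\in\C$, we have $\big|\log\|v^i_j\|_y-\beta_j(y)\big|\leq Cn$.
\end{proposition}

\begin{proof}
Put $m=\log\|v^i_j\|$. At infinity in $S_j$, we have $m=-\lambda_j+o(1)$. So Lemma \ref{upper} and \eqref{buse} give $m\leq\beta_j+Cn$.

For the other inequality, we claim that for each $y$ there is a point $y'$ with
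\begin{equation}\label{step}
m(y)-m(y')\geq\tfrac12,\qquad d(y,y')\leq m(y)-m(y')+Ce^{-t(y)/6}.
\end{equation}
Fix a large absolute constant $t_1\geq t_0$. If $t(y)<t_1$, follow the descending gradient line of $h^i_j$. By Proposition \ref{pos}(3), $m$ drops by $1$ within a bounded $g$-length, and \eqref{step} holds.

If $t(y)\geq t_1$, take $k$ from Lemma \ref{shape}. Let $y'$ be the translate of $y$ at which $\lambda_k$ and $\lambda_{k+1}$ are both larger by $1$. This step has $F_i$-length $1$. In the model, it multiplies the two distinguished coordinates by $e^{-1}$ and the others by at most $e$, so it lowers $m$ by exactly $1$. By Lemma \ref{decay}, the true drop is $1+O(e^{-t(y)/3})$. This proves the claim.

Iterating from $y_0=y$ gives a sequence $(y_l)$ with $m(y_l)\to-\infty$. By \eqref{lip} and the first inequality of \eqref{step}, points whose indices differ by at least $C$ are at $g$-distance at least $1$. So Lemma \ref{sum} gives $\sum e^{-t(y_l)/6}\leq Cn$. Therefore
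\[
\beta_j(y)\leq d(y,y_l)+\beta_j(y_l)\leq m(y)+\big(\beta_j(y_l)-m(y_l)\big)+Cn .
\]
By Proposition \ref{pos}, $y_l$ tends to infinity inside $S_j$. Hence the term in parentheses tends to zero.
\end{proof}

\begin{proof}[Proof of the estimates in Theorem B]
Along $\gamma_k$, the function $\beta_j-\lambda_k$ is eventually equal to $D^i_{jk}$. By \eqref{growth}, the function $\log\|v^i_j\|-\lambda_k$ tends to $\log|T^i_{jk}|$. So Propositions \ref{busemann} and \ref{pos} give $T^i_{jk}>0$ and the first estimate.

For the second estimate, the upper bound is Lemma \ref{upper}. For the lower bound, fix $x$. If $y$ lies outside a finite union of straight rays and segments, then the $g_0$-geodesic from $x$ to $y$ continues past $y$ as a straight ray whose direction is not a multiple of $\pi/6$. By \eqref{buse} and Lemma \ref{crofton}, $\beta_j(x)-\beta_j(y)=d(x,y)$ for some $j$. Hence
\begin{equation}\label{ratio}
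\max_j\ \log\big(|v^i_j|_x/|v^i_j|_y\big)\geq d_i(x,y)-Cn .
\end{equation}
By continuity this holds for all $y$, and the lower bound follows.

For the third estimate, Proposition \ref{pos}(2) gives $v_j\cdot v_k\leq|v_j|_y|v_k|_y\leq C\phi_j(y)\phi_k(y)$. So Lemma \ref{maxp} applies to $\nu(y)-\kappa v_j/\phi_j(y)$. It gives $\nu(x)\cdot\nu(y)>\kappa\phi_j(x)/\phi_j(y)$ for every $j$, and we conclude by \eqref{ratio}. In the other direction, $\nu(x)\cdot\nu(y)$ is a matrix entry of $\F(x)^{-1}\F(y)$.
\end{proof}

\subsection{Sharpness of the Linear Bound}\label{sharpB}

Let $n$ be even, and let $q=p^2$, where $p$ has simple real zeros. The real axis is a $g_0$-geodesic from the direction $\theta^1_{N/2}$ to the direction $\theta^1_0$, and $F_1=2q^{1/6}|dx|$ along it. By uniqueness, $a$ and $b$ are invariant under complex conjugation. So the $\eta_k$ are real on the axis. There the real parts $r_k=\mathrm{Re}f_k$ satisfy
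\[
r_0'=2ar_1,\qquad r_1'=ar_0+br_2,\qquad r_2'=br_1+\tfrac{a+c}{\sqrt2}\,r_3,\qquad r_3'=\tfrac{a+c}{\sqrt2}\,r_2 .
\]
Take $v=v_{N/2}$. Then $f$ is asymptotic to $e^{-\ell_{N/2}}E_3$ at $-\infty$, and to $T^1_{0,N/2}\,e^{\ell_0}E_3$ at $+\infty$. The entries of $E_3$ are positive, so all the $r_k$ stay positive. The inequality of arithmetic and geometric means gives
\[
\big(\log r_0r_1^2r_2^2r_3\big)'=2a\Big(\frac{r_1}{r_0}+\frac{r_0}{r_1}\Big)+2b\Big(\frac{r_2}{r_1}+\frac{r_1}{r_2}\Big)+\frac{a+c}{\sqrt2}\Big(\frac{2r_3}{r_2}+\frac{r_2}{r_3}\Big)\geq2(3a+2b+c).
\]
Integrating, we obtain
\begin{equation}\label{excess}
\log T^1_{0,N/2}-D^1_{0,N/2}\geq\frac13\int_\R\big(3a+2b+c-6(a^3b^2c)^{1/6}\big)\,dx .
\end{equation}
The integrand is nonnegative, and it is positive at the zeros of $q$. As the flat distances between the zeros tend to infinity, the solution near each zero converges to that of $\zeta^2d\zeta^6$, by Lemma \ref{converge}. Each of the $n/2$ zeros then contributes at least $\kappa$ to the integral. So the left side of \eqref{excess} exceeds $\kappa n$.

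This left side is also the limit of $\log(|v|_y/|v|_x)-d_1(x,y)$ as $x\to-\infty$ and $y\to+\infty$. This completes the proof of Theorem B.

\section{Cross-Ratios and Flat Strips}\label{strips}

In this section, we prove Theorem A. The four pairings in $\chi_{jk}$ are known only up to errors of order $n$, so Theorem B is not enough, and we must show that these errors cancel.

Write $T=T^1$ and $U=T^2$, so that $U_{jk}=T_{jk}T_{j+1,k+1}-T_{j,k+1}T_{j+1,k}$. By Theorem B, the polygon is generic and $\chi_{jk}>1$. It follows that
\begin{equation}\label{TP}
T_{jm}T_{lp}\geq T_{jp}T_{lm}\qquad\text{for }j\leq l<m\leq p<j+N .
\end{equation}
Indeed, if the right side is nonzero, then the quotient of the two sides is a product of cross-ratios $\chi$.

To simplify notation, we treat the edge $j=0$. Put
\[
s=\log(\phi_1/\phi_0),\qquad s_l=\log(T_{1l}/T_{0l})\quad(3\leq l\leq N-2).
\]
Then $-\infty=s_3<s_4<\dots<s_{N-2}=+\infty$ and $\log\chi_{0k}=s_{k+1}-s_k$. By Proposition \ref{pos}(2), $|\nabla s|\leq C$.

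\subsection{Transport along a Trajectory}

For $\sigma\in\R$, let $L_\sigma$ be the trajectory that comes in from infinity in the direction $\theta^2_0$ along the line $\ell_0-\ell_1=\sigma$. The measure on this family is $d\sigma$. Put $\rho=C_1\log n$, where $C_1$ is a large absolute constant.

\begin{lemma}[Transport]\label{along}
On any initial part of $L_\sigma$ contained in $\{t\geq\rho\}$, we have $|s-\sigma|\leq C$. If all of $L_\sigma$ lies in $\{t\geq\rho\}$, and its other end is $k\in[3,N-3]$, then $s_k<\sigma<s_{k+1}$.
\end{lemma}

\begin{proof}
Continue the coordinate $w$ along $L_\sigma$. By Lemmas \ref{decay} and \ref{sum}, on the part in question we have $\int|R|\leq Cne^{-\rho/6}$. This is as small as we wish if $C_1$ is large.

In the model, $\tau_0$ and $\tau_1$ grow at the rate $\sqrt3$ along $L_\sigma$, and the other coordinates do not grow. Write $\F^{-1}\spn(v_0,v_1)$ as the graph of a linear map $P$ over $\spn(E_0,E_1)$. Then $P\to0$ at the initial end, and $|P|'\leq-\sqrt3|P|+C|R|$ while $|P|\leq1$. So $P$ stays small.

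Let $M=(M_{lm})_{l,m\in\{0,1\}}$ be the matrix whose columns are the coordinates $(\tau_0,\tau_1)$ of $e^{\ell_0}v_0$ and $e^{\ell_1}v_1$. It tends to $I$ at the initial end. Since $d\ell_0=d\ell_1$ along $L_\sigma$, it satisfies $dM=R_1M$ with $|R_1|\leq C|R|$. Hence $|M-I|\leq\frac1{10}$, and the first claim follows.

At the other end, the continued functions $\ell_3=-\ell_0$ and $\ell_4=-\ell_1$ differ from $\ell_k$ and $\ell_{k+1}$ by constants. By \eqref{frameasym}, the vectors $e^{\ell_0}\F E_3$ and $e^{\ell_1}\F E_4$ converge to positive multiples of $v_k$ and $v_{k+1}$. So the final value of $M$ satisfies, for some $r,r'>0$,
\begin{equation}\label{M}
T_{0k}=rM_{00},\qquad T_{1k}=re^\sigma M_{01},\qquad T_{0,k+1}=r'e^{-\sigma}M_{10},\qquad T_{1,k+1}=r'M_{11}.
\end{equation}
This gives $s_k<\sigma<s_{k+1}$.
\end{proof}

\subsection{Zeros Produce Vertices}

\begin{lemma}[Values near a Zero]\label{zero}
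If $|c|\leq a/2$ at $y$, then $|s(y)-s_l|\leq C$ for some $l$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of examples with $s_k+K<s(y)<s_{k+1}-K$, where $K\to\infty$ and $3\leq k\leq N-3$. Put $\hat v_l=v_l/\phi_l(y)$ and $\hat T_{lm}=\hat v_l\cdot\hat v_m$. By Proposition \ref{pos}, $|\hat v_l|_y\leq C$ and $0\leq\hat T_{lm}\leq C$. Split the indices into the arcs $I=[1,k]$ and $J=[k+1,N]$. Since the $s_l$ increase,
\[
\hat T_{1l}\leq Ce^{-K}\quad(l\in I),\qquad\hat T_{0l}\leq Ce^{-K}\quad(l\in J).
\]

There is an index $p$ with $\hat T_{1p}\geq1$. Otherwise Lemma \ref{maxp} would apply to $\nu(y)-\hat v_1$, which is orthogonal to $\nu(y)$. For large $K$ we must have $p\in J$. For $l<m$ in $I$, inequality \eqref{TP} now gives
\[
\hat T_{lm}\leq\hat T_{1m}\hat T_{lp}/\hat T_{1p}\leq Ce^{-K}.
\]
By symmetry, the same bound holds for $l,m\in J$.

Pass to a subsequence along which the sets $\{\F(y)^{-1}\hat v_l\}_{l\in I}$ and $\{\F(y)^{-1}\hat v_l\}_{l\in J}$ converge in the Hausdorff sense. Each limit spans a totally null subspace, of dimension at most $3$. Together they lie in a hyperplane. So there are vectors $v$ with $|v|_y=1$ and $|v\cdot\hat v_l|<\varepsilon$ for all $l$, where $\varepsilon\to0$.

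Apply Lemma \ref{maxp} to $\varepsilon\nu(y)\pm v$. With \eqref{lip}, it shows that $|v\cdot\nu|\leq C\varepsilon$ on the unit $g$-ball about $y$. By bounded geometry and interior estimates, the derivatives of $f_0=v\cdot\nu$ at $y$ also tend to zero. By \eqref{frenet}, so do $f_0$, $f_1$, $f_2$ and $f_3+(c/a)\bar f_3$. Since $|c|\leq a/2$, this contradicts $|v|_y=1$.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem A]
The leaves with ends $0,k$ that are at distance at least $\rho$ from the boundary of their strip lie in $\{t\geq\rho\}$. Their parameters fill an interval of length at least $\mu_{0k}-4\rho$. By Lemma \ref{along}, this interval lies in $(s_k,s_{k+1})$. So $\log\chi_{0k}\geq\mu_{0k}-4\rho$.

Conversely, suppose that $L_\sigma$ leaves $\{t>\rho\}$, and let $y$ be the first point where it does. Then $|s(y)-\sigma|\leq C$. Move from $y$ straight toward a nearest zero, and stop at the first point $y'$ where $|c|\leq a/2$. On the way, $|q|=a^3b^2|c|\geq\kappa a^6$, so the path has $g$-length at most $C\rho$. Thus $|s(y')-\sigma|\leq C\rho$. By Lemma \ref{zero}, $\sigma$ is within $C\rho$ of some $s_l$.

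So if $s_k+C\rho<\sigma<s_{k+1}-C\rho$, then $L_\sigma$ is a leaf contained in $\{t>\rho\}$. By Lemma \ref{along}, its other end is $k$. Hence $\mu_{0k}\geq\log\chi_{0k}-2C\rho$.
\end{proof}

\subsection{Sharpness of the Logarithmic Bound}

First take $q=z\,dz^6$. A leaf $L_\sigma$ at a large distance $h/2$ from the zero lies in a half-plane, and its other end is $k=3$ or $k=-3$. Here the continued coordinate agrees with $w$, so \eqref{M} holds with $r=r'=1$. By \eqref{normal} and Theorem B, the final value of $M$ is
\[
M_-=\begin{pmatrix}1&0\\\kappa_1e^{-h}&1\end{pmatrix}\qquad\text{or}\qquad M_+=\begin{pmatrix}1&\kappa_2e^{-h}\\0&1\end{pmatrix},
\]
according to the side on which the zero lies. The constants $\kappa_1,\kappa_2$ are positive and absolute.

Now fix $n$ and a large $h\geq2\rho$. In the $w$-plane, take a strip of leaves of width $h$. Mark $n-1$ points on one boundary line, followed by one point on the other, with gaps of length $X$ along the strip. At each marked point, cut along the perpendicular ray that leaves the strip, and insert a wedge of angle $\pi/3$.

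The resulting surface is complete and has finite total curvature. So it is conformally $\C$, and $dw^6$ is a polynomial differential of degree $n$ on it \cite[\S9]{Oss86}. After an affine change of $z$, this differential lies in $\TS_n$. Our strip has measure $\mu_{jk}=2h$.

Let $X\to\infty$. Near each zero, the solution converges to that of $z\,dz^6$, by Lemma \ref{converge}. By Lemma \ref{decay}, the parts of the central leaf that are far from all zeros contribute arbitrarily little to $M$, and $P$ is arbitrarily small on them. So the final value of $M$ on the central leaf converges to $M_+M_-^{n-1}$, for a suitable choice of sides. By \eqref{M},
\[
\chi_{jk}=\frac{M_{00}M_{11}}{M_{01}M_{10}}\longrightarrow1+\frac{e^{2h}}{(n-1)\kappa_1\kappa_2}.
\]
Thus $\log\chi_{jk}\leq\mu_{jk}-\log n+C$ for large $X$. This completes the proof of Theorem A.

\section{The Moduli Space and Its Compactification}\label{moduli}

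In this section, we prove Theorem C. We first give coordinates on the space of positive polygons. We then prove two rigidity statements, one for flat surfaces and one for curves.

\subsection{Coordinates for Annihilator Polygons}

We use the notation $T_{jk}$, $U_{jk}$ for any generic annihilator polygon with chosen lifts $v_j$.

\begin{lemma}[Cross-Ratios Determine the Polygon]\label{determine}
Let $N\geq7$. Any seven consecutive vertices of a generic annihilator $N$-gon span $V$. Two such polygons with the same $\chi_{jk}$ are $\G$-equivalent.
\end{lemma}

\begin{proof}
Write $v_{j-1}\times v_{j+1}=c_jv_j$, with $c_j\neq0$. The pair $(p_j,p_{j+3})$ is equivalent to $([E_0],[E_3])$. So $v_{j-1},\dots,v_{j+4}$ span the hyperplane $\Ann(v_j)\oplus\Ann(v_{j+3})$. The vector $v_j\times v_{j+3}$ is normal to this hyperplane and has square $-T_{j,j+3}^2$. By genericity, the three numbers
\begin{equation}\label{omegas}
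\begin{gathered}
\Omega(v_j,v_{j+3},v_{j+5})=c_{j+4}T_{j,j+4},\qquad\Omega(v_{j-2},v_j,v_{j+3})=c_{j-1}T_{j-1,j+3},\\
\Omega(v_j,v_{j+2},v_{j+4})=c_{j+1}T_{j+1,j+4}=c_{j+3}T_{j,j+3}
\end{gathered}
\end{equation}
are nonzero. The first shows that $v_{j-1},\dots,v_{j+5}$ is a basis.

Now take periodic lifts of two polygons with the same cross-ratios. On the band $3\leq k-j\leq N-3$, equality of the cross-ratios gives $T'_{jk}/T_{jk}=x_jy_k$ for some sequences $x,y$. The symmetry $T_{jk}=T_{k,j+N}$ shows that $y_j/x_j$ is constant and that $x$ is periodic. After rescaling the lifts, $T'=\pm T$. The signature $(3,4)$ forces the plus sign. So an isometry of $V$ takes one polygon to the other.

Pull back the cross product by this isometry to get a second cross product $\times'$, with 3-form $\Omega'$. Write $c'_j=r_jc_j$. By the first paragraph, $v_j\times'v_{j+3}=\epsilon_j\,v_j\times v_{j+3}$ with $\epsilon_j=\pm1$. Then \eqref{omegas} gives $r_{j+4}=\epsilon_j=r_{j-1}$ and $r_{j+1}=r_{j+3}$. So all the $r_j$ and $\epsilon_j$ equal one sign $\epsilon$.

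Among any three of seven consecutive indices, two differ by at most $3$. Hence $\Omega'=\epsilon\Omega$, and $\epsilon$ times our isometry lies in $\G$.
\end{proof}

For $4\leq k-j\leq N-4$, define the projective invariants
\[
A_{jk}=\chi_{jk}-1=\frac{U_{jk}}{T_{j,k+1}T_{j+1,k}},\qquad B_{jk}=\frac{U_{j-1,k-1}U_{jk}}{U_{j-1,k}U_{j,k-1}}-1 .
\]
A generic polygon is \emph{positive} if all $A_{jk}$ are positive, so that the $B_{jk}$ are defined, and all $B_{jk}$ are positive. Its \emph{coordinates} are the $2n-2$ numbers $\log A_{0k}$ and $\log B_{0k}$, for $4\leq k\leq N-4$.

\begin{lemma}[Coordinates]\label{coords}
The $\log\chi_{jk}$ of a positive polygon are Lipschitz functions of its coordinates, with a constant depending on $n$. The polygon $\alpha(q)$ is positive, and its normalized lifts satisfy $B_{jk}=T_{jk}^3/(U_{j-1,k}U_{j,k-1})$.
\end{lemma}

\begin{proof}
Identify $V$ with its dual. For a null vector $u$, the 3-vector $u\wedge\iota_u\Omega$ is quadratic and equivariant in $u$. For $u=E_0$ it is nonzero and has weight $2\ell_0$, so it is a multiple of $E_{-1}\wedge E_0\wedge E_1$. Rescale it to a map $Q$ with $Q(E_k)=E_{k-1}\wedge E_k\wedge E_{k+1}$. By transitivity, $Q(u)$ spans $\Lambda^3\Ann(u)$ and $Q(u)\cdot Q(v)=(u\cdot v)^2$.

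Thus $v_{j-1}\wedge v_j\wedge v_{j+1}=e_jQ(v_j)$ with $e_j\neq0$. For the normalized lifts, \eqref{asym} gives $e_j=1$. The Desnanot--Jacobi identity for the $3\times3$ block of $T$ centered at $(j,k)$ reads
\[
U_{j-1,k-1}U_{jk}-U_{j-1,k}U_{j,k-1}=e_je_kT_{jk}^3 .
\]
Together with Theorem B, this proves the claims about $\alpha(q)$.

Substituting this identity and the definition of $U$, we find
\begin{equation}\label{Y}
\begin{aligned}
B_{jk}B_{j+1,k+1}&=\frac{(1+A_{jk})^3}{(1+B_{j,k+1}^{-1})(1+B_{j+1,k}^{-1})},\\
A_{jk}A_{j+1,k+1}&=\frac{1+B_{j+1,k+1}}{(1+A_{j,k+1}^{-1})(1+A_{j+1,k}^{-1})}.
\end{aligned}
\end{equation}
Here $A^{-1}=B^{-1}=0$ when the indices differ by $3$ or $N-3$. By induction on $k$, these formulas compute row $j+1$ from row $j$. They involve no subtraction, so they are Lipschitz in the logarithms.
\end{proof}

We let $\Lambda(q)$ be the coordinates of $\alpha(q)$, and we put
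\[
H(q)=\big(D^2_{0k}-D^1_{0,k+1}-D^1_{1k},\ \ 3D^1_{0k}-D^2_{-1,k}-D^2_{0,k-1}\big)_{4\leq k\leq N-4}.
\]
The map $H$ does not depend on the additive constant in $w$. By Theorem B, $\|\Lambda-H\|_\infty\leq Cn$.

\subsection{The Strips Determine the Differential}

\begin{proposition}[Flat Rigidity]\label{flatrigid}
If $q,q'\in\TS_n$ have the same widths $\mu_{jk}$, then $q=q'$.
\end{proposition}

\begin{proof}
Match the strips and half-planes of $q$ with those of $q'$. This gives a bijection $L\mapsto L'$ of leaves that preserves ends, measure, and the order of the leaves within each family. Two rays from one point cannot have the same end, so two distinct leaves cross exactly when their ends are distinct and linked. Hence the bijection preserves crossing. For two disjoint leaves, it also preserves the side of one on which the other lies.

\emph{Step 1: triangles.} Three pairwise crossing leaves are concurrent or bound a triangle. The angles of the triangle are at least $\pi/3$. By Gauss--Bonnet, it is equilateral and contains no zero. Co-orient the three leaves so that no unbounded complementary region is on the positive side of all three. There are two ways to do this, and they depend only on the ends.

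Let $h(L_1,L_2,L_3)$ be twice the height of the triangle, with a plus sign if the triangle is on the negative sides and a minus sign otherwise. In a natural coordinate, the leaves $\ell_0=x_1$, $\ell_2=x_2$, $\ell_4=x_3$ have $h=x_1+x_2+x_3$. Put $\delta=h(L_1',L_2',L_3')-h(L_1,L_2,L_3)$.

Fix $L_1$ and $L_2$. The leaves that cross both are pairwise disjoint. The function $h$ identifies them, preserving order and measure, with an interval around $0$ minus a finite set. The same holds for $q'$. So $\delta$ does not change when we replace one leaf of a triple.

\emph{Step 2: $\delta=0$ for small triangles.} By Step 1, $\delta$ is constant on the triples that meet a small disk in $\C\setminus Z$ and are co-oriented by $\ell_0,\ell_2,\ell_4$. It changes sign when $w$ is replaced by $\omega w$. So $|\delta|$ is the same for all such disks.

Suppose $\delta\neq0$. On a small open half-disk centered at a zero $z_0$, choose a natural coordinate for which $\delta<0$. Let $x=L_1\cap L_2$ lie in the half-disk. There are leaves $L_3'$ with $h(L_1',L_2',L_3')$ arbitrarily close to $0$. So there are leaves $L_3$ with $h(L_1,L_2,L_3)>|\delta|/2$.

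Thus, at a generic point $x$, three alternate sectors among the six cut out by the leaves contain zero-free triangles of a fixed size with apex $x$. The directions of these sectors do not depend on $x$. But the directions from points of the half-disk to $z_0$ fill an open half-circle. So we can choose $x$ arbitrarily close to $z_0$ with $z_0$ inside one of these triangles. This is a contradiction.

\emph{Step 3: the isometry.} Each point of $\C\setminus Z$ lies inside a small triangle bounded by leaves. The corresponding triangle for $q'$ has the same size. By Step 1, the isometry between the two triangles takes each leaf $L$ to $L'$. So these isometries agree on overlaps. They define a local isometry $\C\setminus Z\to\C\setminus Z'$, whose inverse is given by the same construction.

This map extends to an isometry of the flat planes. It permutes the ends and preserves each pair $\{j,j+3\}$. Since $N\geq7$, it fixes each end. It is therefore of the form $z\mapsto rz+z_1$ with $r>0$. As $q$ and $q'$ are monic and centered, it is the identity, and $q=q'$.
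\end{proof}

\subsection{Local Injectivity}

Let $\T<\G$ be the compact maximal torus that acts diagonally on $\R\oplus\C^3$, with Lie algebra $\mathfrak t\subset\g$. Give $\G/\T$ an invariant Riemannian metric. The immersion $\Gamma=\F\T:\C\to\G/\T$ does not depend on the choice of coordinate. Grade $\g\otimes\C=\bigoplus\g_k$ by the height of roots modulo $6$. Then
\[
\F^{-1}d\F=\vartheta+\varphi\,dz+\varphi^*d\bar z .
\]
Here $\vartheta$ takes values in $\mathfrak t$. The Higgs field $\varphi\in\g_1$ is a combination of the two simple root vectors, with nonzero coefficients, and the lowest root vector \cite[Section 3.3]{Eva22}. Call $\xi:\C\to\g$ \emph{normal} if it is orthogonal to $\mathfrak t$ and to the plane $\{\zeta\varphi+\bar\zeta\varphi^*:\zeta\in\C\}$.

\begin{lemma}[Bounded Deformations]\label{liouville}
Let $q\neq0$ be a polynomial, possibly constant, and let $\xi$ be bounded and normal. If the components of $d\xi+[\F^{-1}d\F,\xi]$ in $\g_2,\g_3,\g_4$ vanish, then $\xi=0$.
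\end{lemma}

\begin{proof}
If $[\varphi,X]=0$, then the part of $X$ of greatest height commutes with the principal nilpotent part of $\varphi$. The centralizer of a principal nilpotent consists of one line in height $1$ and one in height $5$. So $\mathrm{ad}\,\varphi$ is injective on $\g_2$ and $\g_3$, and its kernel on $\g_1$ is $\C\varphi$.

Put $\mathcal D=d+\mathrm{ad}\,\vartheta$. Flatness gives $\mathcal D_{\bar z}\varphi=\mathcal D_z\varphi^*=0$. The hypothesis says that
\[
\mathcal D_z\xi_k=-[\varphi,\xi_{k-1}],\qquad\mathcal D_{\bar z}\xi_k=-[\varphi^*,\xi_{k+1}]\qquad(k=2,3,4).
\]
Hence $\mathcal D_{\bar z}\mathcal D_z\xi_3=[\varphi,[\varphi^*,\xi_3]]$ and $\mathcal D_z\mathcal D_{\bar z}\xi_3=[\varphi^*,[\varphi,\xi_3]]$. It follows that $\del\dbar|\xi_3|^2\geq|[\varphi,\xi_3]|^2$. A bounded subharmonic function on $\C$ is constant, so $\xi_3=0$.

The equations now give $\xi_2=0$, and then $\xi_1\in\C\varphi$. Since $\xi$ is real and normal, $\xi=0$.
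\end{proof}

\begin{proposition}[Local Injectivity]\label{local}
The map $\alpha$ is locally injective.
\end{proposition}

\begin{proof}
Suppose that $q_m\neq q_m'$ both converge to $q$ and that $\alpha(q_m)=\alpha(q_m')$. Normalize all frames to equal $I$ at the origin.

\emph{Step 1: the curves are uniformly close.} There are $g_m\in\G$ with $g_mv_j'=r_jv_j$, where we omit the index $m$ from the vertices and scalars. The $r_j$ have a common sign by Theorem B, and $r_{j-1}r_{j+1}=r_j$ by \eqref{normal}. So $r_j=e^{\ell_j(w_m)}$ for some $w_m\in\C$. Since $r_jr_{j+4}=T'_{j,j+4}/T_{j,j+4}\to1$, we have $w_m\to0$. The vertices span $V$, so $g_m\to I$. Replace $\F_m'$ by $g_m\F'_m$.

By \eqref{asym}, the element $\F_m(w)^{-1}\F'_m(w-w_m)$ of $\G$ moves each $E_k$ by $o(1)$ as $w\to\infty$ with $\arg w$ bounded, uniformly in $m$. So it tends to $I$. On each compact set, $\F_m(z)^{-1}\F'_m(z)\to I$ as $m\to\infty$. On their overlaps, these identifications of the two planes differ by maps that tend to the identity. By bounded geometry, after reparametrization the immersions $\Gamma_m$ and $\Gamma'_m$ become uniformly close, together with their derivatives.

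So for large $m$, the immersion $\Gamma_m'$ is a normal graph $\F_m\exp(\xi_m)\T$ over $\Gamma_m$, and $\varepsilon_m=\sup|\xi_m|\to0$. If $\varepsilon_m=0$, the reparametrization is an affine map near the identity that pulls $q'_m$ back to $q_m$. It is then the identity, which is excluded. Thus $\varepsilon_m>0$.

\emph{Step 2: linearization.} The space $\G/\T$ has an invariant almost-complex structure for which $\g_1$ is of type $(1,0)$, and both immersions are holomorphic for it. So $\xi_m$ and the zero section solve the same quasilinear Cauchy--Riemann system. Its coefficients are uniformly controlled by Step 1. Interior estimates therefore bound each derivative of $\xi_m/\varepsilon_m$ uniformly.

Choose $y_m$ with $|\xi_m(y_m)|\geq\varepsilon_m/2$. Along a subsequence, the curves based at $y_m$ converge to $\nu_q$ or to the model surface, and $\xi_m/\varepsilon_m$ converges to a bounded normal field $\xi\neq0$. The Maurer--Cartan forms of $\F_m$ and of $\F_m\exp(\xi_m)$ both take values in $\g_{-1}\oplus\g_0\oplus\g_1$. Their difference, divided by $\varepsilon_m$, converges to $d\xi+[\F^{-1}d\F,\xi]$. This contradicts Lemma \ref{liouville}.
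\end{proof}

\subsection{Proof of Theorem C}

For $r>0$, put $(r\cdot q)(z)=r^{6n/N}q(r^{-6/N}z)$. This action multiplies flat lengths by $r$, so $H$ and $\mu=(\mu_{jk})$ are homogeneous of degree one. By Theorems A and B,
\[
H(q)=\lim_{r\to\infty}\tfrac1r\Lambda(r\cdot q),\qquad\mu_{jk}(q)=\lim_{r\to\infty}\tfrac1r\log\chi_{jk}(r\cdot q),
\]
uniformly in $q$. So $H$ and $\mu$ are continuous.

(1) The first claim is Proposition \ref{flatrigid}. Suppose that $H(q)=H(q')$. Then $\Lambda(r\cdot q)-\Lambda(r\cdot q')$ is bounded in $r$. By Lemma \ref{coords}, so are the differences of the $\log\chi_{jk}$. Hence $\mu(q)=\mu(q')$, and $q=q'$. Thus $H$ is continuous, homogeneous and injective, and so it is proper. By invariance of domain, it is a homeomorphism onto $\R^{2n-2}$.

(2) The map $\Lambda$ is continuous, and it is proper because it is at bounded distance from $H$. It is locally injective by Lemmas \ref{determine} and \ref{coords} and Proposition \ref{local}. So it is a covering of $\R^{2n-2}$, and hence a homeomorphism. A positive polygon is determined by its coordinates. Therefore $\alpha$ is a homeomorphism onto the space of positive polygons.

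This space is connected, and it is open among generic polygons. To see that it is closed, let $\alpha(q_m)$ converge to a generic polygon. The map $\mu$ is proper, for the same reason as $H$. So Theorem A shows that $q_m$ subconverges to some $q$. By Lemma \ref{determine}, the limit polygon is $\alpha(q)$.

(3) By Theorem A, the map $(\log\chi_{jk})$ is at bounded distance from $\mu$. So it extends continuously to $\overline{\TS}_n$, with the stated boundary values. The extension is injective on $\TS_n$ by (2) and Lemma \ref{determine}, and it is injective on the boundary by (1). Since $\overline{\TS}_n$ is compact, the proof is complete. \qed

\section{Future Directions}

Our constants come from compactness arguments, and we have not computed them. Two more specific questions remain open.

First, inequality \eqref{excess} gives $\log T^1_{0,N/2}\geq D^1_{0,N/2}$, with no error term, for the symmetric polynomials of Section \ref{sharpB}. We do not know whether $\log T^i_{jk}\geq D^i_{jk}$ holds for every $q$. If it does, then the linear error in Theorem B occurs on one side only.

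Second, the invariants $1+B_{jk}$ play the same role for the strips of $-q$ as the $\chi_{jk}$ do for the strips of $q$. Theorem B computes their logarithms with error $Cn$. We expect the logarithmic bound of Theorem A to hold for them as well, but this would need a version of Lemma \ref{zero} for the adjoint representation.

\end{document}
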